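\documentclass[a4paper,11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Leray}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title{\textsc{\Large A short proof of well-posedness for the Kolmogorov\\ two-equation model with vanishing turbulent energy}}
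\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
Cuvillier, Fanelli and Salguero proved that the Kolmogorov model of turbulence on $\T^d$ is locally well-posed in $H^s$, for every $s>1+d/2$,
even when the turbulent kinetic energy $k$ vanishes. We give a short proof of their theorem. Since the eddy viscosity is a square, the
diffusion term in the $H^s$ energy balance equals the dissipation, up to a squared commutator and a double commutator. Both are bounded directly from
the kernel of a mollifier, with no help from the dissipation, and a Galerkin scheme then applies to the degenerate system itself.
The argument also gives continuity in time with values in $H^s$, a better lower bound for the lifespan, and a continuation criterion
involving first order derivatives only.
}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 76F60, 35K65 (secondary).}

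\paragraph*{\small Keywords:}{\footnotesize Kolmogorov model; degenerate diffusion; local well-posedness; double commutator.}

\section{Introduction and main results}

This paper concerns the Cauchy problem for the model of developed turbulence introduced by Kolmogorov \cite{Kol}, in the regime where
its diffusion coefficient is allowed to vanish.

\subsection{The system of equations}

We work on the torus $\Omega=\T^d=(\R/2\pi\Z)^d$, with $d\ge2$ and with normalised Lebesgue measure. The unknowns are the mean velocity $u$,
the pressure $\pi$, the mean frequency $\om>0$ of the fluctuations and their mean kinetic energy $k\ge0$. They satisfy
\begin{equation}\label{eq:K}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla\pi-\nu\dv\Big(\frac k\om\,\D u\Big)=0,\qquad \dv u=0,\\
&\partial_t\om+u\cdot\nabla\om-\alpha_1\dv\Big(\frac k\om\,\nabla\om\Big)=-\alpha_2\,\om^2,\\
&\partial_tk+u\cdot\nabla k-\alpha_3\dv\Big(\frac k\om\,\nabla k\Big)=-k\,\om+\alpha_4\,\frac k\om\,|\D u|^2 .
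\end{aligned}\right.
\end{equation}
Here $\D u$ is the symmetric part of $\nabla u$, and $\nu,\alpha_1,\dots,\alpha_4$ are positive constants. The equations are understood in the sense of distributions.

\subsection{Overview of earlier work}

When $k_0$ is bounded away from zero, system \eqref{eq:K} is parabolic. In this case Mielke and Naumann \cite{MN} constructed global weak solutions.
Strong solutions were obtained by Kosewski and Kubica \cite{KK} in $H^2(\T^3)$, and by Kosewski \cite{Kos} in $H^s(\T^d)$ for $s>d/2$.
Bul\'i\v{c}ek and M\'alek \cite{BM} built weak solutions in bounded domains, assuming $k_0>0$ and $\log k_0\in L^1$.

Strong solutions with $k_0\ge0$ were first studied by Fanelli and Granero-Belinch\'on \cite{FG}, for a one-dimensional version of \eqref{eq:K} and integer
regularity. They identified $\beta=\sqrt k$ as the right unknown, and we follow them in this.

Cuvillier, Fanelli and Salguero \cite{CFS} then treated all $d\ge2$ and all real $s>1+d/2$. Theirs is the only proof of this result that we know.
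It splits the commutator of a dyadic block with the diffusion into four terms. These are estimated by paradifferential calculus, with the help of the dissipation
and of a quantitative bound for $\om^{-1/2}$ in $H^s$. Solutions are then obtained as limits of the non-degenerate solutions of \cite{Kos}.

\subsection{Statement of the main results}

Our first statement is Theorem 1.1 of \cite{CFS}, with one addition: continuity in time is proved there in $H^\sigma$ for $\sigma<s$ only.
We write $L^p_T(X)$ and $C_T(X)$ for $L^p([0,T];X)$ and $C([0,T];X)$.

\begin{thm}\label{t:wp}
Fix $s>1+d/2$. Suppose that $k_0\ge0$, that $u_0$, $\om_0$ and $\sqrt{k_0}$ lie in $H^s(\Omega)$, that $\dv u_0=0$, and that
$0<\om_*\le\om_0\le\om^*$ for some constants $\om_*,\om^*$. Then, for some $T>0$, system \eqref{eq:K} has a solution on $[0,T]\times\Omega$ with datum
$(u_0,\om_0,k_0)$ such that:
\begin{enumerate}[1)]
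\item $u,\ \om,\ \sqrt k\in C_T(H^s)$;
\item $\om>0$ and $k\ge0$ at every point of $[0,T]\times\Omega$;
\item $\nabla\pi\in C_T(H^{s-1})$;
\item $\sqrt{k/\om}\;\D u,\ \sqrt{k/\om}\;\nabla\om,\ \sqrt{k/\om}\;\nabla\sqrt k\in L^2_T(H^s)$.
\end{enumerate}
It is the only solution with this datum in the class $\mathbb X_T$ defined by the conditions
\begin{gather*}
\om>0,\qquad k\ge0,\qquad \dv u=0,\qquad u,\,\om,\,\sqrt k\in C_T(L^2),\qquad \nabla\pi\in L^\infty_T(H^{-1}),\\
\om,\ \om^{-1},\ k,\ \nabla u,\ \nabla\om,\ \nabla\sqrt k\in L^\infty([0,T]\times\Omega).
\end{gather*}
\end{thm}

The proof rests on one identity. Put $a=\sqrt{k/\om}$, let $g$ be one of $\D u$, $\nabla\om$, $\nabla\sqrt k$, and let $R$ be a high-frequency cut-off.
With $\ps{\cdot}{\cdot}$ the scalar product of $L^2$, we have
\begin{equation}\label{eq:key}
\ps{R(a^2g)}{Rg}=\norm{R(ag)}_{L^2}^2-\norm{[R,a]g}_{L^2}^2+\ps{[[R,a],a]g}{Rg}.
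\end{equation}
The left-hand side is the contribution of the diffusion to the energy balance. The first term on the right is exactly the dissipation in item 4).
Each commutation with $a$ gains one derivative, so each of the other two terms gains two, which is what the two factors $g$ cost.
Neither the sign of $a$ nor the equation plays any role here. The estimate therefore holds for Galerkin approximations, and no non-degenerate theory is needed.

The same estimate yields the second result of \cite{CFS}, in a stronger form.

\begin{thm}\label{t:cont}
In the setting of Theorem \ref{t:wp}, let $T^*$ be the lifespan of the solution. Set $V=(u,\om,\sqrt k)$ and $\cE_0=\norm{V(0)}_{H^s}^2$. Then
\begin{equation}\label{eq:life}
T^*\ge\min\big\{1,\ c\,(1+\cE_0)^{-2}\big\},\qquad c=c(d,s,\nu,\alpha_1,\dots,\alpha_4,\om_*,\om^*)>0 .
\end{equation}
Moreover, for any finite $T\in\,]0,T^*]$, the following properties are equivalent:
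\[
\text{\rm(i) }\ T<T^*;\qquad
\text{\rm(ii) }\int_0^TA\dd t<\infty;\qquad
\text{\rm(iii) }\int_0^T\norm{\nabla V}_{L^\infty}^2\dd t<\infty;\qquad
\text{\rm(iv) }\sup_{t<T}\norm{V(t)}_{H^s}<\infty.
\]
Here, $[s]$ being the integer part of $s$,
\[
A=\norm{\nabla V}_{L^\infty}^{[s]+4}+\big(1+\norm{\nabla\sqrt k}_{L^\infty}\big)\big(1+\norm{\nabla\om}_{L^\infty}^{[s]}\big)
\sum_{g\in\{\D u,\nabla\om,\nabla\sqrt k\}}\big\lVert\nabla\big(\sqrt{k/\om}\;g\big)\big\rVert_{L^\infty}.
\]
\end{thm}

The equivalence of (ii) and (iv) is the criterion in Theorem 1.2 of \cite{CFS}. Condition (iii) shows that its second order terms can be dropped.
Since $\cE_0\ge\om_*^2$, inequality \eqref{eq:life} implies the bound $T^*\ge\min\{1,\,C\cE_0^{-1}(1+\cE_0)^{-2[s]-3}\}$ of that theorem.
In dimension one, a bound of the form \eqref{eq:life} and a criterion close to (iii) are in \cite{FG}.

Let us indicate where our ingredients come from. Identity \eqref{eq:key} is a relative of the IMS localisation formula for Schr\"odinger operators \cite[Chapter 3]{CFKS}.
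It is also a non-local counterpart of the expansion of $\partial_x^2(a^2)$ used in \cite{FG}. Working with the square root of a degenerate diffusion coefficient is a classical idea:
see \cite{LBL} for commutators with mollifiers, and \cite{CK} for stability estimates. A Galerkin scheme with truncated coefficients is used in \cite{KK,Kos}.
The cancellation in the pressure is taken from \cite{CFS}. The plan of the uniqueness proof (pass to $\sqrt k$, then estimate in $L^2$) is that of \cite{FG,CFS}.
We use no result of these papers. Apart from basic functional analysis, we import only the Moser inequalities recalled in Lemma \ref{l:moser}.

\subsection*{Organisation of the paper}

Section \ref{s:tools} contains the commutator bounds. In Section \ref{s:apriori} we derive the $H^s$ estimate, the pointwise bounds and the regularity of the pressure.
The two theorems are proved in Section \ref{s:proof}.

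\section{Tools from Fourier analysis}\label{s:tools}

Fix an even function $\chi\in C^\infty(\R^d;[0,1])$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $j\in\Z$, define the Fourier multipliers
\[
S_j=\chi(2^{-j}D)\quad\text{if }j\ge0,\qquad\quad S_j=0\quad\text{if }j<0,\qquad\quad R_j=\mathrm{Id}-S_j .
\]
The operator $S_j$ is the convolution with a rescaled Schwartz function (or with $0$), so that
\begin{equation}\label{eq:kernel}
S_jf(x)=\int_{\R^d}K_j(y)f(x-y)\dd y,\qquad\int_{\R^d}|y|^m|K_j(y)|\dd y\lesssim2^{-jm}\quad(m=0,1,2).
\end{equation}
The symbol of $R_j$ takes values in $[0,1]$. It equals $1$ if $j<0$ or $2^{j+1}\le|\xi|$, and it vanishes if $j\ge0$ and $2^j\ge|\xi|$.
Hence $\sum_j4^{jr}R_j(\xi)^2\approx(1+|\xi|)^{2r}$ for any $r>0$. By Plancherel's theorem,
\[
(f,g)_r=\sum_{j\in\Z}4^{jr}\ps{R_jf}{R_jg}
\]
is an equivalent scalar product on $H^r$. From now on $\norm{f}_{H^r}^2$ means $(f,f)_r$.

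Once $j$ is fixed, we split any function as $f=f^\flat+f^\sharp$, where $f^\flat=S_{j-3}f$ and $f^\sharp=R_{j-3}f$. We use three properties of this splitting.
\begin{enumerate}[(P1)]
\item $\norm{f^\flat}_{L^\infty}\lesssim\norm f_{L^\infty}$ and $\norm{\nabla f^\flat}_{L^\infty}\lesssim\norm{\nabla f}_{L^\infty}$, by \eqref{eq:kernel}.
\item $\norm{R_jf}_{L^2}\le\norm{f^\sharp}_{L^2}$, because $R_j=R_jR_{j-3}$. Also, $\sum_j4^{jr}\norm{f^\sharp}_{L^2}^2=4^{3r}\norm f_{H^r}^2$.
\item $R_j$ annihilates any product of one, two or three factors of the form $f^\flat$. Indeed, each factor is zero if $j<3$, and has frequencies $|\xi|\le2^{j-2}$ otherwise.
\end{enumerate}

The Moser inequalities read as follows. See \cite[Corollary 2.86 and Theorem 2.87]{BCD} for $\R^d$; the periodic case follows on multiplying by a cut-off function equal to $1$ near a period cell.

\begin{lemma}\label{l:moser}
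Let $r>0$, let $f,g\in H^r\cap L^\infty$, and let $\Phi\in C^\infty(\R)$ vanish at $0$. Then
\[
\norm{fg}_{H^r}\lesssim\norm f_{L^\infty}\norm g_{H^r}+\norm g_{L^\infty}\norm f_{H^r},\qquad\quad\norm{\Phi(f)}_{H^r}\le C\norm f_{H^r},
\]
where $C$ depends only on $d$, $r$, $\Phi$ and an upper bound for $\norm f_{L^\infty}$.
\end{lemma}

In particular, for $r>d/2$ the space $H^r$ is an algebra. Writing $\Phi(f)-\Phi(g)=(f-g)\int_0^1\Phi'(g+\tau(f-g))\dd\tau$, we also see that $f\mapsto\Phi(f)$ is then Lipschitz on bounded subsets of $H^r$.

The next proposition handles all the terms of \eqref{eq:K} which threaten a loss of derivatives.

\begin{prop}\label{p:comm}
Let $s>1$. Let $a\in H^s\cap W^{1,\infty}$ be real-valued, and let $g\in H^{s-1}\cap L^\infty$ take values in a Euclidean space. Set
$M(a,g)=\norm g_{L^\infty}\norm a_{H^s}+\norm{\nabla a}_{L^\infty}\norm g_{H^{s-1}}$. Then
\begin{gather}
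\sum_j4^{js}\norm{[R_j,a]g}_{L^2}^2\lesssim M(a,g)^2,\label{eq:c1}\\
\sum_j4^{js}\,\Big|\ps{R_j(a^2g)}{R_jg}-\norm{R_j(ag)}_{L^2}^2\Big|\lesssim M(a,g)^2.\label{eq:c2}
\end{gather}
If moreover $ag\in H^s$, then
\begin{equation}\label{eq:c3}
\big\lVert a|g|^2\big\rVert_{H^s}\lesssim\norm g_{L^\infty}\big(\norm{ag}_{H^s}+M(a,g)\big).
\end{equation}
\end{prop}

\begin{proof}
Fix $j$ and write $\delta_ya=a(\cdot-y)-a$. By \eqref{eq:kernel}, the simple and the double commutator are
\begin{align*}
C_1(a,g)&:=[R_j,a]g=-\int K_j(y)\,\delta_ya\;g(\cdot-y)\dd y,\\
C_2(a,b,g)&:=[[R_j,a],b]g=-\int K_j(y)\,\delta_ya\;\delta_yb\;g(\cdot-y)\dd y.
\end{align*}
Property (P3) gives $C_1(a^\flat,g^\flat)=0$ and $C_2(a^\flat,a^\flat,g^\flat)=0$. Therefore
\begin{align*}
C_1(a,g)&=C_1(a^\sharp,g)+C_1(a^\flat,g^\sharp),\\
C_2(a,a,g)&=C_2(a^\sharp,a,g)+C_2(a^\flat,a^\sharp,g)+C_2(a^\flat,a^\flat,g^\sharp).
\end{align*}
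In each of these five integrals, bound the factor carrying $\sharp$ in $L^2$ and the others in $L^\infty$. For the differences, use
$\norm{\delta_ya^\sharp}_{L^2}\le2\norm{a^\sharp}_{L^2}$ and $|\delta_ya|+|\delta_ya^\flat|\lesssim|y|\,\norm{\nabla a}_{L^\infty}$.
By \eqref{eq:kernel}, each power of $|y|$ yields a factor $2^{-j}$. We obtain
\begin{equation}\label{eq:rho}
\norm{C_1(a,g)}_{L^2}\lesssim\rho_j,\qquad\quad\norm{C_2(a,a,g)}_{L^2}\lesssim2^{-j}\norm{\nabla a}_{L^\infty}\,\rho_j,
\end{equation}
where
\[
\rho_j=\norm g_{L^\infty}\norm{a^\sharp}_{L^2}+2^{-j}\norm{\nabla a}_{L^\infty}\norm{g^\sharp}_{L^2}.
\]
Property (P2), with $r=s$ and $r=s-1$, gives $\sum_j4^{js}\rho_j^2\lesssim M(a,g)^2$. This proves \eqref{eq:c1}.

Next, expanding the commutators shows that
\[
R_j(a^2g)=a^2R_jg+2a\,C_1(a,g)+C_2(a,a,g),\qquad\quad R_j(ag)=aR_jg+C_1(a,g).
\]
Pair the first relation with $R_jg$ and subtract the squared $L^2$ norm of the second. The result is identity \eqref{eq:key}:
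\[
\ps{R_j(a^2g)}{R_jg}-\norm{R_j(ag)}_{L^2}^2=-\norm{C_1(a,g)}_{L^2}^2+\ps{C_2(a,a,g)}{R_jg}.
\]
Since $2^{-j}\norm{\nabla a}_{L^\infty}\norm{R_jg}_{L^2}\le\rho_j$, the right-hand side is $O(\rho_j^2)$ by \eqref{eq:rho}. This proves \eqref{eq:c2}.

Finally, we have
\[
a|g|^2=a^\flat|g^\flat|^2+a^\sharp|g^\flat|^2+(ag^\sharp)\cdot(g+g^\flat),\qquad\quad ag^\sharp=(ag)^\sharp-[R_{j-3},a]g .
\]
As $R_j$ annihilates $a^\flat|g^\flat|^2$, it follows that
\[
\norm{R_j(a|g|^2)}_{L^2}\lesssim\norm g_{L^\infty}\Big(\rho_j+\norm{(ag)^\sharp}_{L^2}+\norm{[R_{j-3},a]g}_{L^2}\Big).
\]
We square, multiply by $4^{js}$ and sum. Then (P2) and \eqref{eq:c1} give \eqref{eq:c3}.
\end{proof}

\section{\textsl{A priori} estimates}\label{s:apriori}

From now on $s>1+d/2$. In particular $s>2$ and $H^s\subset C^1$.

\subsection{Reformulation of the system}

We use the unknown $\beta=\sqrt k$, and we replace $\om^{-1/2}$ by $\phi(\om)$, where $\phi\in C^\infty_c(\,]0,\infty[\,)$ is extended by zero to $\R$. Set
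\begin{gather*}
V=(V_1,V_2,V_3)=(u,\om,\beta),\qquad G=(G_1,G_2,G_3)=(\D u,\nabla\om,\nabla\beta),\qquad a=\phi(\om)\beta,\\
(\nu_1,\nu_2,\nu_3)=(\nu,\alpha_1,\alpha_3),\qquad\mu=\min_i\nu_i,\qquad Q=\tfrac{\alpha_4}2|G_1|^2+\alpha_3|G_3|^2 .
\end{gather*}
We consider the system
\begin{equation}\label{eq:V}
\partial_tV_i+u\cdot\nabla V_i-\nu_i\dv(a^2G_i)=F_i-\mathbf 1_{i=1}\nabla\pi\quad(i=1,2,3),\qquad\dv u=0,
\end{equation}
with
\[
F=\big(0,\ -\alpha_2\om^2,\ -\tfrac12\beta\om+\phi(\om)\,aQ\big).
\]
Suppose that $\phi(\om)=\om^{-1/2}$. Then multiplying the equation for $\beta$ by $2\beta$ turns \eqref{eq:V} into \eqref{eq:K} with $k=\beta^2$, because
$\dv(a^2\nabla\beta^2)=2\beta\dv(a^2\nabla\beta)+2a^2|\nabla\beta|^2$.

Applying the Leray projector $\Leray$ to the first equation, we write \eqref{eq:V} as $\partial_tV=\cN(V)$. By Lemma \ref{l:moser},
\begin{equation}\label{eq:lip}
\cN:H^\sigma\to H^{\sigma-2}\subset L^2\quad\text{is Lipschitz on bounded sets, for any }\sigma>1+d/2 .
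\end{equation}
We call $V$ a \emph{regular solution} on $[0,T]$ if
\[
V\in L^\infty_T(H^s)\cap C^1([0,T];L^2),\qquad aG\in L^2_T(H^s),\qquad\dv u=0,\qquad\partial_tV=\cN(V).
\]
By interpolation, such a $V$ belongs to $C_T(H^\sigma)$ for all $\sigma<s$. In particular, $V$ and $\nabla V$ are continuous on $[0,T]\times\Omega$.

\subsection{The $H^s$ estimate}

In this subsection, constants depend on $d,s,\nu,\alpha_1,\dots,\alpha_4,\phi$ and on an upper bound for $\norm\om_{L^\infty}$. We write
\[
B=1+\norm\beta_{L^\infty},\qquad L=1+\norm{\nabla V}_{L^\infty},\qquad X=\norm V_{H^s}.
\]

\begin{prop}\label{p:energy}
Let $V\in H^s$ satisfy $\dv u=0$ and $aG\in H^s$. Then the series defining $(\cN(V),V)_s$ converges absolutely, the sum of the absolute values being
$\lesssim\norm{aG}_{H^s}^2+B^2L^2X^2$, and
\begin{equation}\label{eq:static}
2\,(\cN(V),V)_s+\mu\norm{aG}_{H^s}^2\le C\,B^2L^2X^2 .
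\end{equation}
\end{prop}

\begin{proof}
Denote by $u^\ell$ the components of $u$. We have $\Leray R_ju=R_ju$ and $\ps{u\cdot\nabla R_jV}{R_jV}=0$, and the matrix $R_j(a^2\D u)$ is symmetric. So an integration by parts gives
\[
\ps{R_j\cN(V)}{R_jV}=-\sum_{\ell=1}^d\ps{[R_j,u^\ell]\partial_\ell V}{R_jV}-\sum_{i=1}^3\nu_i\ps{R_j(a^2G_i)}{R_jG_i}+\ps{R_jF}{R_jV}.
\]
We multiply by $4^{js}$, sum over $j$, and treat the three terms in turn.

\emph{Transport.} Since $M(u^\ell,\partial_\ell V)\lesssim LX$, estimate \eqref{eq:c1} shows that the first term contributes $O(LX^2)$.

\emph{Diffusion.} Lemma \ref{l:moser} gives $\norm{\phi(\om)}_{H^s}\lesssim X$ and $\norm a_{H^s}\lesssim BX$. Also $\norm{\nabla a}_{L^\infty}\lesssim BL$, whence
$M(a,G_i)\lesssim BLX$. By \eqref{eq:c2}, the second term contributes
\[
-\sum_i\nu_i\norm{aG_i}_{H^s}^2+O(B^2L^2X^2).
\]

\emph{Sources.} By \eqref{eq:c3}, we have $\norm{aQ}_{H^s}\lesssim L\norm{aG}_{H^s}+BL^2X$. Since $\norm{aQ}_{L^\infty}\lesssim BL^2$, Lemma \ref{l:moser} gives the same bound for $\norm F_{H^s}$.
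So the third term contributes $O\big(LX\norm{aG}_{H^s}+BL^2X^2\big)$.

All these bounds hold for the sums of the absolute values. Young's inequality concludes the proof.
\end{proof}

Let $V$ be a regular solution. We integrate in time the relation $\ddt\norm{R_jV}_{L^2}^2=2\ps{R_j\cN(V)}{R_jV}$ and sum with the weights $4^{js}$.
By Proposition \ref{p:energy}, the series converges absolutely in $L^1([0,T])$. Hence $X^2$ is absolutely continuous and, for almost every $t$,
\begin{equation}\label{eq:energy}
\ddt X^2+\mu\norm{aG}_{H^s}^2\le C\,B^2L^2X^2 .
\end{equation}
Being bounded in $H^s$ and continuous in $L^2$, the function $V$ is weakly continuous in $H^s$. As its norm is continuous too, we get $V\in C_T(H^s)$.

\subsection{Pointwise bounds}

\begin{lemma}\label{l:max}
Let $V$ be a regular solution whose datum satisfies $0<\om_*\le\om_0\le\om^*$ and $\beta_0\ge0$. Set $h(t)=\norm\phi_{L^\infty}^2\norm{Q(t)}_{L^\infty}$. Then
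\[
m(t):=\frac{\om_*}{1+\alpha_2\om_*t}\le\om\le\om^*,\qquad\quad0\le\beta\le b(t):=\norm{\beta_0}_{L^\infty}\exp\Big(\int_0^th\dd\tau\Big).
\]
\end{lemma}

\begin{proof}
Write $\cL_iz=\partial_tz+u\cdot\nabla z-\nu_i\dv(a^2\nabla z)$. Let $z\in C_T(H^2)\cap C^1([0,T];L^2)$ satisfy $z(0)\le0$ and $\cL_iz\le cz$, with $c$ a bounded function.
Testing with $z_+=\max\{z,0\}$ gives $\ddt\norm{z_+}_{L^2}^2\le2\norm c_{L^\infty}\norm{z_+}_{L^2}^2$, so $z\le0$.

We apply this remark four times. Since $m'=-\alpha_2m^2$, we have
\[
\cL_2(m-\om)=-\alpha_2(m+\om)(m-\om),\qquad\quad\cL_2(\om-\om^*)\le0,
\]
whence the bounds for $\om$. Next, $\cL_3\beta=q\beta$, where $q=-\om/2+\phi(\om)^2Q$ is bounded and $q\le h$. Thus
\[
\cL_3(-\beta)=q\,(-\beta),\qquad\quad\cL_3(\beta-b)=q\beta-hb\le q\,(\beta-b),
\]
whence the bounds for $\beta$.
\end{proof}

\subsection{The pressure}

For a regular solution, \eqref{eq:V} holds with $\nabla\pi=\nabla\Delta^{-1}\dv\big(\nu\dv(a^2\D u)-u\cdot\nabla u\big)$. As observed in \cite{CFS}, the constraint $\dv u=0$ saves one derivative:
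\[
\dv\dv(a^2\D u)=\sum_{\ell,n}\partial_n\partial_\ell\big(a^2\,\partial_nu^\ell\big)=\dv\Big(\sum_\ell\partial_\ell(a^2)\,\nabla u^\ell\Big).
\]
Now $a^2$ and $u$ belong to $C_T(H^s)$, the space $H^{s-1}$ is an algebra, and $\nabla\Delta^{-1}\dv$ is bounded on it. Therefore
\begin{equation}\label{eq:pressure}
\nabla\pi=\nabla\Delta^{-1}\dv\Big(\nu\sum_\ell\partial_\ell(a^2)\,\nabla u^\ell-u\cdot\nabla u\Big)\in C_T(H^{s-1}).
\end{equation}

\section{Existence, uniqueness and continuation of solutions}\label{s:proof}

\subsection{Existence}\label{ss:exist}

Choose $\phi$ such that $\phi(\tau)=\tau^{-1/2}$ on $[m(1),\om^*]$. Let $V_0=(u_0,\om_0,\sqrt{k_0})$ and take any $\Lambda\ge\norm{V_0}_{H^s}$.
Denote by $P_n$ the projection onto the frequencies $|\xi|\le n$. By \eqref{eq:lip}, the problem
\[
\partial_tV^n=P_n\cN(V^n),\qquad V^n(0)=P_nV_0
\]
is an ordinary differential equation with locally Lipschitz right-hand side. It is posed in the finite-dimensional space of real trigonometric polynomials
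$V=P_nV$ with $\dv u=0$.

Since $P_n$ is self-adjoint and commutes with $R_j$, we have $\norm{V^n(0)}_{H^s}\le\Lambda$ and $\ddt\norm{V^n}_{H^s}^2=2(\cN(V^n),V^n)_s$.
The function $a^nG^n$ is smooth, so Proposition \ref{p:energy} applies. As long as $\norm{V^n}_{H^s}\le2\Lambda$, the embedding $H^s\subset C^1$ and \eqref{eq:static} give
\[
\ddt\norm{V^n}_{H^s}^2+\mu\norm{a^nG^n}_{H^s}^2\le C_\Lambda,
\]
with $C_\Lambda$ independent of $n$. Hence every $V^n$ exists up to the time $T=\min\{1,\Lambda^2/C_\Lambda\}$, and
\begin{equation}\label{eq:unif}
\norm{V^n(t)}_{H^s}^2+\mu\int_0^t\norm{a^nG^n}_{H^s}^2\dd\tau\le2\Lambda^2\qquad\text{for }t\in[0,T].
\end{equation}
Apart from $d$, $s$ and the coefficients of the system, $T$ depends only on $\Lambda$, $\om_*$ and $\om^*$.

By \eqref{eq:lip}, the derivatives $\partial_tV^n$ are bounded in $L^\infty_T(L^2)$. By Ascoli's theorem and interpolation, a subsequence of $(V^n)$ converges to some $V$
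in $C_T(H^\sigma)$, for every $\sigma<s$. Using \eqref{eq:lip} again, we get $V(t)=V_0+\int_0^t\cN(V)\dd\tau$, with $\cN(V)\in C_T(L^2)$.
Moreover $a^nG^n\to aG$ uniformly, so \eqref{eq:unif} passes to the limit by weak lower semicontinuity. Thus $V$ is a regular solution, and so $V\in C_T(H^s)$.

Lemma \ref{l:max} now gives $m(1)\le\om\le\om^*$ and $\beta\ge0$. Setting $k=\beta^2$, we have $\sqrt k=\beta$, $\phi(\om)=\om^{-1/2}$ and $a=\sqrt{k/\om}$.
Together with the pressure \eqref{eq:pressure}, the triplet $(u,\om,k)$ therefore solves \eqref{eq:K}. It has properties 1)--4), and it belongs to $\mathbb X_T$.

\subsection{Uniqueness}

Take two solutions in $\mathbb X_T$ with the same datum. Their frequencies take values in a compact subset of $]0,\infty[$, and we choose $\phi$ equal to $\tau^{-1/2}$ on it.
For each solution, $u$, $\om$, $\beta=\sqrt k$ and $k$ belong to $L^\infty_T(W^{1,\infty})$. By the equations, $\partial_tu$, $\partial_t\om$ and $\partial_tk$ belong to $L^\infty_T(H^{-1})$.

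We first check that each solution satisfies \eqref{eq:V}. Only the equation for $\beta$ needs an argument. For $\eps>0$, set
\[
\beta_\eps=\sqrt{k+\eps},\qquad\theta_\eps=\beta/\beta_\eps\in[0,1],\qquad\text{so that}\qquad\nabla\beta_\eps=\theta_\eps\nabla\beta .
\]
At this regularity the chain rule $\partial_t\beta_\eps=\partial_tk/(2\beta_\eps)$ is valid, as one sees by mollifying $k$ in $x$. Multiplying the equation for $k$ by $1/(2\beta_\eps)\in L^\infty_T(W^{1,\infty})$, we find
\[
\partial_t\beta_\eps+\dv(u\beta_\eps)-\alpha_3\dv\big(\theta_\eps a^2\nabla\beta\big)
=\theta_\eps\Big(-\frac{\beta\om}2+\frac{\alpha_4}2\,\frac\beta\om\,|\D u|^2\Big)+\alpha_3\,\theta_\eps^3\,\frac\beta\om\,|\nabla\beta|^2 .
\]
As $\eps\to0$, we have $\beta_\eps\to\beta$ uniformly and $\theta_\eps\to1$ on $\{\beta>0\}$. All the terms containing $\theta_\eps$ vanish on $\{\beta=0\}$.
Dominated convergence yields the third equation of \eqref{eq:V}. In particular, $\partial_t\beta\in L^\infty_T(H^{-1})$.

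Call the two solutions $V$ and $\widetilde V$, and write $\delta f=f-\widetilde f$ for any associated quantity $f$. Since $\delta V\in L^\infty_T(H^1)$ and $\partial_t\delta V\in L^\infty_T(H^{-1})$,
we may test the difference of the equations with $\delta V$. The pressure and the term $u\cdot\nabla\delta V$ drop out, leaving
\[
\frac12\ddt\norm{\delta V}_{L^2}^2+\sum_i\nu_i\ps{\delta(a^2G_i)}{\delta G_i}=\ps{\delta F-\delta u\cdot\nabla\widetilde V}{\delta V}.
\]
For $g=G_i$, expanding both sides shows that
\[
\delta(a^2g)\cdot\delta g=|\delta(ag)|^2-(\delta a)^2\,g\cdot\widetilde g,\qquad\quad
\delta(a|g|^2)=\delta(ag)\cdot(g+\widetilde g)-\delta a\;g\cdot\widetilde g .
\]
Both solutions and their gradients are bounded, so $|\delta a|+|\delta(\phi(\om))|\le C|\delta V|$. The second identity then gives $|\delta F|\le C\big(|\delta V|+|\delta(aG)|\big)$.
Using the first identity on the diffusion term, we arrive at
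\[
\frac12\ddt\norm{\delta V}_{L^2}^2+\mu\norm{\delta(aG)}_{L^2}^2\le C\norm{\delta V}_{L^2}^2+C\norm{\delta(aG)}_{L^2}\norm{\delta V}_{L^2}.
\]
The inequalities of Young and Gr\"onwall give $\delta V=0$. The momentum equation then shows that the pressure gradients agree.
This completes the proof of Theorem \ref{t:wp}.\qed

\subsection{Lifespan and continuation criterion}

We now prove Theorem \ref{t:cont}. By uniqueness, the local solutions glue into a maximal one on $[0,T^*[$. On compact subintervals it is a regular solution,
for any $\phi$ equal to $\tau^{-1/2}$ on the range of $\om$. So $m(t)\le\om\le\om^*$, by Lemma \ref{l:max}.
Given a finite $T\le T^*$, fix $\phi$ equal to $\tau^{-1/2}$ on $[m(T),\om^*]$. Then \eqref{eq:energy} and Lemma \ref{l:max} hold on $[0,T[$, with fixed constants.

\emph{(i)$\Rightarrow$(ii).} If $T<T^*$, then $\nabla V$ is bounded on $[0,T]\times\Omega$, and $\norm{\nabla(aG)}_{L^\infty}\lesssim\norm{aG}_{H^s}\in L^2([0,T])$.

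\emph{(ii)$\Rightarrow$(iii).} This follows from $\norm{\nabla V}_{L^\infty}^2\le1+A$.

\emph{(iii)$\Rightarrow$(iv).} The functions $h$ and $L^2$ are integrable on $[0,T[$. So $B$ is bounded, by Lemma \ref{l:max}. Gr\"onwall's lemma applied to \eqref{eq:energy} then bounds $X$.

\emph{(iv)$\Rightarrow$(i).} The data $V(t)$, for $t<T$, are bounded in $H^s$ and satisfy $m(T)\le\om(t)\le\om^*$. By Subsection \ref{ss:exist}, they have a common existence time.
Restarting from a time $t$ close to $T$ extends the solution beyond $T$.

Finally, take $T=\min\{1,T^*\}$ and $\phi$ as in Subsection \ref{ss:exist}, so that the constant in \eqref{eq:energy} depends only on the quantities listed in \eqref{eq:life}.
Since $B+L\lesssim1+X$, the function $Y=1+X^2$ satisfies $Y'\le CY^3$ on $[0,T[$. Hence
\[
Y(t)^{-2}\ge Y(0)^{-2}-2Ct .
\]
If $2CT<Y(0)^{-2}$, then (iv) holds, so $T<T^*$, which forces $T=1$. In all cases $T^*\ge\min\{1,Y(0)^{-2}/(2C)\}$, and \eqref{eq:life} follows.\qed

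{\small
\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin: \emph{Fourier analysis and nonlinear partial differential equations}. Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BM} M. Bul\'i\v{c}ek, J. M\'alek: \emph{Large data analysis for Kolmogorov's two-equation model of turbulence}. Nonlinear Anal. Real World Appl. 50 (2019), 104--143.

\bibitem{CK} G.-Q. Chen, K. H. Karlsen: \emph{$L^1$-framework for continuous dependence and error estimates for quasilinear anisotropic degenerate parabolic equations}. Trans. Amer. Math. Soc. 358 (2006), 937--963.

\bibitem{CFS} O. Cuvillier, F. Fanelli, E. Salguero: \emph{Well-posedness of the Kolmogorov two-equation model of turbulence in optimal Sobolev spaces}. arXiv:2306.16014.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon: \emph{Schr\"odinger operators, with application to quantum mechanics and global geometry}. Springer, 1987.

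\bibitem{FG} F. Fanelli, R. Granero-Belinch\'on: \emph{Well-posedness and singularity formation for the Kolmogorov two-equation model of turbulence in 1-D}. J. Dynam. Differential Equations, doi:10.1007/s10884-023-10326-7; arXiv:2112.13454.

\bibitem{Kol} A. N. Kolmogorov: \emph{Equations of turbulent motion in an incompressible fluid}. Izv. Akad. Nauk SSSR Ser. Fiz. 6 (1942), 56--58.

\bibitem{Kos} P. Kosewski: \emph{Local well-posedness of Kolmogorov's two-equation model of turbulence in fractional Sobolev spaces}. arXiv:2212.11391.

\bibitem{KK} P. Kosewski, A. Kubica: \emph{Local in time solution to Kolmogorov's two-equation model of turbulence}. arXiv:1906.08020.

\bibitem{LBL} C. Le Bris, P.-L. Lions: \emph{Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients}. Comm. Partial Differential Equations 33 (2008), 1272--1317.

\bibitem{MN} A. Mielke, J. Naumann: \emph{On the existence of global-in-time weak solutions and scaling laws for Kolmogorov's two-equation model of turbulence}. arXiv:1801.02039.

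\end{thebibliography}
}

\end{document}
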